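\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H^{N-1}}
\newcommand{\z}{{\bf z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yields}{\rightsquigarrow}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sg}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
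\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Total Variation Flow with measure data]{The Total Variation Flow with measure data: existence, singularities and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
u'-\Div(Du/|Du|)=f\qquad\text{in }(0,T)\times\Omega\,,
\]
in $\R^N$ or in a bounded Lipschitz domain with Dirichlet conditions, when the initial datum is an arbitrary finite Radon measure and $f$ is an integrable function of time with values in the space of measures. A solution always exists, and its singular part obeys an explicit friction law governed by the De Giorgi measure. The solution is unique if the singular part of the initial datum is carried by a set of $\sigma$-finite $\h$ measure.

For $N\ge3$ this threshold is sharp. Given any gauge $\mathfrak g(r)=o(r^{N-1})$, we construct two different nonnegative integrable solutions of the homogeneous equation with the same initial trace, supported in a compact $\mathcal H^{\mathfrak g}$-null set. Thus Widder's uniqueness theorem fails for the Total Variation Flow.
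\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u'-\Delta_1u=f&\text{ in }(0,T)\times\Omega\,,\\
u=0&\text{ on }(0,T)\times\partial\Omega\,,\\
u(0)=u_0&\text{ in }\Omega\,,
\end{array}\right.
\end{equation}
where $\Delta_1u=\Div(Du/|Du|)$, $N\ge2$, and $\Omega$ is either $\R^N$ or a bounded open set with Lipschitz boundary. The data are $u_0\in\M(\Omega)$ and $f\in L^1(0,T;\M(\Omega))$, where $\M(\Omega)$ is the space of finite signed Radon measures. We ask whether a solution exists, how its singularities evolve, and whether the data determine it.

For integrable data the problem is well posed. The homogeneous equation was treated by Andreu, Ballester, Caselles and Maz\'on \cite{ABCM} and, in the whole space, by Bellettini, Caselles and Novaga \cite{BCN}. These works replace $Du/|Du|$ with a bounded vector field, using the theory of Anzellotti \cite{An} (see also \cite{ACM}). Latorre and Segura de Le\'on \cite{LS} have recently obtained existence, uniqueness and comparison of entropy solutions when both $u_0$ and $f$ are merely integrable. Their paper is our starting point.

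Much less is known for measures. Andreu, Maz\'on, Moll and Caselles \cite{AMMC} studied limits of solutions with regularized initial data, for $f=0$. They characterized these limits when the singular part of $u_0$ is $\alpha\mathcal H^k\llcorner S$, with $\alpha\ge0$ constant and $S$ a $k$-dimensional manifold of bounded curvatures. This part does not move if $k<N-1$, and its density is $(\alpha-2t)^+$ if $k=N-1$. The dynamics in one dimension is described in \cite{BF}. Singular parts that persist for a positive time also occur for conservation laws \cite{BSTT}.

For the classical diffusions, a nonnegative solution is determined by its initial trace. This is Widder's theorem for the heat equation \cite{Wi}. It was extended to the porous medium equation by Pierre \cite{Pi} and to fast diffusions by Dahlberg and Kenig \cite{DK}. As far as we know, the corresponding question for the Total Variation Flow was undecided.

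Our first group of results is a theory for \eqref{P} with general data. We extend $-\Delta_1$ to an $m$-accretive operator in $\M(\Omega)$ and prove that \eqref{P} always has a solution (Theorem \ref{T-exist}). The singular part of every solution satisfies
\[
(u^s)'+\varsigma\,\sg(u^s)\ni f^s
\]
in a pointwise sense, where $\varsigma$ is the measure introduced by De Giorgi for thin obstacles (Theorem \ref{T-sing}). For $f=0$ this reads $|u(t)^s|=(|u_0|-t\varsigma)^+$. Since $\varsigma=2\h$ on hypersurfaces, the two formulas of \cite{AMMC} are instances of this law, which requires no regularity and no sign condition. We also prove uniqueness and comparison whenever $u_0^s$ is carried by a set of $\sigma$-finite $\h$ measure (Theorem \ref{T-uniq}).

The remaining singular measures, those which vanish on sets of finite $\h$ measure, are smoothed instantly, and one might expect Widder's theorem to hold for them. Our main result, Theorem \ref{T-non}, is that it fails for $N\ge3$. There are two different nonnegative, compactly supported functions in $C((0,\infty);L^1(\Omega))$ which solve the homogeneous equation, in the usual $L^1$ sense from every positive time on, and have the same initial trace. The support of the trace can be taken null for any prescribed Hausdorff gauge $o(r^{N-1})$. Hence the hypothesis of Theorem \ref{T-uniq} is optimal in the scale of Hausdorff measures.

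The mechanism is the following. The scaling $\epsilon^{-1}u(t,x/\epsilon)$ shrinks a solution without changing its lifetime. A cloud of tiny copies acts at a larger scale as a source, which depends only on the rate at which the copies lose mass. Two solutions may have the same mass and lose it at different times. Normally the next scale forgets this difference, because the mass released early and the mass released late enter the same facet. We build a configuration, a head with a long thin hair, in which the mass due first is stored and overtakes the mass due second without meeting it. By iteration, the difference travels through infinitely many scales from $t=0$ to a positive time. The configuration has to be mean convex, and this is why we need $N\ge3$.

Some questions are not settled here. We do not know whether Widder's theorem holds for $N=2$, or for traces of dimension larger than $N-1$. Also, our resolvent is the limit of the resolvents of regularized data, but we do not study the corresponding limit for the evolution, which is the point of view of \cite{AMMC}.

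Section 2 fixes the notation and Section 3 recalls the theory for regular data. Section 4 deals with the stationary problem. Existence and the law of the singular part are proved in Section 5, and uniqueness in Section 6. Sections 7 and 8 contain a homogenization result and an explicit solution, which are combined in Section 9 to prove non-uniqueness. These last three sections do not depend on Sections 4--6.

\section{Preliminaries}

\subsection*{Notation}

We write $\M=\M(\Omega)$, with the total variation norm $\|\cdot\|$ and the weak$^*$ topology given by $C_0(\Omega)$, and we regard $L^1(\Omega)$ as a subspace. Integrals of $\M$-valued functions are Bochner integrals. The Lebesgue decomposition is $\mu=\mu^a+\mu^s$. We denote by $P(E)$ the perimeter of $E$ in $\R^N$, by $B_R$ the ball of radius $R$ centered at the origin, and by $\psi_\kappa$ a standard mollifier supported in $\overline B_\kappa$. For functions of bounded variation we refer to \cite{AFP}.

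Let $T_k$ be the truncation at levels $\pm k$ and $G_k(s)=s-T_k(s)$. For $k\ge0$ set
\begin{align*}
\G_k(\mu)&=\int_\Omega|G_k(\mu^a)|\,dx+\|\mu^s\|\\
&=\sup\Big\{\int\phi\,d\mu-k\int|\phi|\,dx\ :\ \phi\in C_c(\Omega),\ |\phi|\le1\Big\}.
\end{align*}
This functional is convex, $1$-Lipschitz and weak$^*$ lower semicontinuous.

Every $\mu\in\M$ splits uniquely as $\mu=\mu^\sharp+\mu^\flat$, where $\mu^\sharp$ is carried by a Borel set of $\sigma$-finite $\h$ measure and $\mu^\flat$ vanishes on all such sets. We define
\[
\X=\{\mu\in\M:\mu^s=\mu^\sharp\}\,,\qquad
\K=\{\xi\in\M:\xi=-\Div\z\,,\ \|\z\|_\infty\le1\}\,.
\]
Then $\X$ is a closed subspace. By the Hahn--Banach theorem, $\xi\in\K$ if and only if $\int\phi\,d\xi\le\int|\nabla\phi|$ for all Lipschitz $\phi$ with compact support in $\Omega$. So $\K$ is convex, symmetric and weak$^*$ closed, and
\begin{equation}\label{solid}
0\le\tilde\xi\le\xi\,,\quad\xi\in\K\qquad\Longrightarrow\qquad\tilde\xi\in\K\,.
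\end{equation}

\subsection*{The De Giorgi measure}

For $E\subset\R^N$ let
\[
\varsigma(E)=\lim_{k\to\infty}\inf\{P(U)+k|U|\ :\ U\text{ open},\ E\subset U\}\,.
\]
On Borel sets, $\varsigma$ is a measure and $C_N^{-1}\h\le\varsigma\le C_N\h$. It equals $2\h$ on Borel subsets of countable unions of $C^1$ hypersurfaces (see \cite{DCP} and \cite[Section 4]{CDLP}).

Let $0\le m\in\M$. The Borel functions $g\ge0$ with $gm\le\varsigma$ form a family closed under maxima and increasing limits. We denote its $m$-essential supremum by $\vartheta=d\varsigma/dm$. Thus $|g|m\le\varsigma$ if and only if $|g|\le\vartheta$ $m$-a.e. The function $\vartheta$ is finite $m^\sharp$-a.e. and infinite $m^\flat$-a.e. For $\mu=gm$ and $h>0$ put
\begin{equation}\label{Theta}
\Theta_h\mu=\sg(g)\,(|g|-h\vartheta)^+\,m\,.
\end{equation}
This is the unique measure $\nu$ of least norm such that $|\mu-\nu|\le h\varsigma$. In particular it does not depend on $m$. It is carried by a set of $\sigma$-finite $\h$ measure, and $\Theta_h\mu=\Theta_h\mu^\sharp$.

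\subsection*{Accretive operators}

Let $\A$ be an $m$-accretive operator in a Banach space $X$, that is, the resolvents $R_h=(I+h\A)^{-1}$ are everywhere defined contractions. Let $u_0\in\overline{D(\A)}$ and $f\in L^1(0,T;X)$. As $h\to0$, the scheme
\begin{equation}\label{scheme}
u_{i+1}=R_h\Big(u_i+\int_{ih}^{(i+1)h}f\Big)
\end{equation}
converges uniformly to a function $u\in C([0,T];\overline{D(\A)})$, the \emph{mild solution} of $u'+\A u\ni f$. Restrictions to subintervals and uniform limits of mild solutions are mild solutions (see \cite{CL} and \cite[Chapter 4]{Ba}).

\section{Regular data framework}

For $v\in L^2(\Omega)$, let $\TV(v)$ be the total variation in $\R^N$ of its extension by zero. If $u_0\in L^2(\Omega)$ and $f\in L^2((0,T)\times\Omega)$, problem \eqref{P} has a unique strong solution, that is, a solution of $u'+\partial\TV(u)\ni f$ in $L^2(\Omega)$. It belongs to $H^1(0,T;L^2(\Omega))$ if $\TV(u_0)<\infty$. We write $u(t)=S(t)u_0$ when $f=0$, and $R_h=(I+h\,\partial\TV)^{-1}$. We use the following known facts \cite{ABCM,ACM,An,BCN,HM}.

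\begin{enumerate}
\item[(R1)] If $\xi=-\Div\z$ with $\|\z\|_\infty\le1$, then $\int\xi v\le\TV(v)$, both for $\xi,v\in L^2$ and for $\xi\in L^1$, $v\in L^1\cap L^\infty$. The set $\partial\TV(v)$ consists of those $\xi\in L^2$ of this form for which equality holds. It is contained in $\partial\TV(\varphi(v))$ if $\varphi$ is Lipschitz and nondecreasing with $\varphi(0)=0$.
\item[(R2)] The maps $R_h$ and $S(t)$ fix $0$, preserve $L^1\cap L^\infty$ and do not increase $\|(v-\tilde v)^+\|_1$. They extend to $L^1(\Omega)$, where they tend strongly to the identity as $h,t\to0$. Strong solutions with $u_0\le\tilde u_0$ and $f\le\tilde f+C$, $C\ge0$, satisfy $u\le\tilde u+Ct$.
\item[(R3)] For $v\in L^1(\Omega)$ we have $S(t)v-v\in t\K$. The B\'enilan--Crandall estimate $\|\partial_tS(t)v\|_1\le2\|v\|_1/t$ gives $\TV(T_k(S(t)v))\le2k\|v\|_1/t$.
\item[(R4)] In $\R^N$, $\frac NR\chi_{B_R}\in\partial\TV(\chi_{B_R})$, so $S(t)(\alpha\chi_{B_R})=(\alpha-Nt/R)^+\chi_{B_R}$ for $\alpha\ge0$. By comparison, if the data are supported in a closed ball, so are the solution and the resolvent.
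\end{enumerate}

Let $W,\tilde W$ be strong solutions with zero initial datum and sources $f,\tilde f$, and put $G(t)=\int_0^t(f-\tilde f)$. Testing with $W-\tilde W-G$ and using (R1), we get
\begin{equation}\label{stab}
\|W(t)-\tilde W(t)-G(t)\|_2^2\le4\int_0^t\TV(G(s))\,ds\,.
\end{equation}

The next property is familiar in total variation denoising (see, for instance, \cite{KSS}). It will be our definition of the operator on measures.

\begin{Lemma}\label{L-min}
If $g\in L^1(\Omega)$ and $\eta\in\K\cap L^1(\Omega)$, then $\G_k(R_hg)\le\G_k(g-h\eta)$ for all $k\ge0$.
\end{Lemma}

\begin{pf}
By density we may take $g$ bounded. Set $w=R_hg$ and $\xi=(g-w)/h$. Let $j$ be convex, with $j'$ bounded and Lipschitz and $j(0)=j'(0)=0$. By (R1),
\[
\int j(g-h\eta)-\int j(w)\ge h\int j'(w)(\xi-\eta)\ge0\,.
\]
It remains to let $j$ increase to $|G_k|$.
\end{pf}

\section{The stationary problem}

We first relate $\K$ to the De Giorgi measure. The inequality $\lim_k\beta_k=0$ in the proof below is a form of Schmidt's small-volume isoperimetric condition, which is verified in \cite{Sc} for rectifiable measures bounded by $2\h$.

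\begin{Lemma}\label{L-DG}
{\rm(a)} Every $\xi\in\K$ satisfies $|\xi|\le\varsigma$.

{\rm(b)} If $\mu\in\M$, $|\mu|\le h\varsigma$ and $\eps>0$, there are $\eta\in\K$ and $k>0$ such that $\G_k(\mu-h\eta)\le\eps$.
\end{Lemma}

\begin{pf}
(a) It suffices to show $|\xi(E)|\le\varsigma(E)$ for compact $E\subset\Omega$ with $\varsigma(E)<\infty$. Take open sets $U_k\supset E$ with $P(U_k)+k|U_k|\le\varsigma(E)+1/k$. Let $O$ be open, $E\subset O\subset\Omega$, and let $\zeta\in C_c^\infty(O;[0,1])$ equal $1$ on $E$. For small $\kappa$ the function $\zeta\cdot(\psi_\kappa*\chi_{U_k})$ equals $1$ on $E$. Using it as a test function,
\[
|\xi(E)|\le|\xi|(O\setminus E)+P(U_k)+\|\nabla\zeta\|_\infty|U_k|\,.
\]
Now let $k\to\infty$ and then shrink $O$ to $E$.

(b) By homogeneity assume $h=1$. For open sets $U$ of finite volume and perimeter put $D_k(U)=|\mu|(U\cap\Omega)-P(U)-k|U|$. The numbers $\beta_k=\sup_UD_k(U)$ decrease to some $\beta\ge0$. Suppose that $\beta>0$, and choose $U_k$ with $\beta_k-D_k(U_k)\le2^{-k-1}\beta$. Submodularity of the perimeter gives
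\[
D_{k+1}(U\cap V)+D_k(U\cup V)\ge D_k(U)+D_{k+1}(V)\,.
\]
Hence the sets $V_k=U_1\cap\dots\cap U_k$ satisfy
\[
\beta_{k+1}-D_{k+1}(V_{k+1})\le\beta_k-D_k(V_k)+2^{-k-2}\beta\,,
\]
so that $D_k(V_k)\ge\beta/2$ for all $k$. For $E=\bigcap_kV_k$ we obtain $\varsigma(E)\le|\mu|(E\cap\Omega)-\beta/2$, a contradiction. Thus $\beta_k\to0$.

By the coarea formula, every $\phi\in C_c^\infty(\Omega)$ satisfies
\[
\int|\phi|\,d|\mu|\le\int|\nabla\phi|+k\int|\phi|+\beta_k\|\phi\|_\infty\,.
\]
The Hahn--Banach theorem gives $\mu=-\Div\z+g+\nu$ with $\|\z\|_\infty\le1$, $\|g\|_\infty\le k$ and $\|\nu\|\le\beta_k$. Take $\eta=-\Div(\zeta\z)\in\K$, where $\zeta\in C_c^\infty(\R^N;[0,1])$ equals $1$ on a large ball and $|\nabla\zeta|\le1$. Then $\G_{k+1}(\mu-\eta)\le\beta_k+\|(1-\zeta)\mu\|$, which is as small as we wish.
\end{pf}

\begin{Definition}\label{D-A}
For $w,\xi\in\M$ we write $\xi\in\A w$ if $\xi\in\K$ and
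\[
\G_k(w)\le\G_k(w+\xi-\eta)\qquad\text{for all }\eta\in\K\text{ and }k\ge0\,.
\]
\end{Definition}

Since $\K$ and $\G_k$ are convex, the condition is unchanged if $\xi-\eta$ is multiplied by any fixed $h>0$. Therefore $\mu\in w+h\A w$ if and only if $w$ minimizes all the functionals $\G_k$ on $\mu-h\K$.

To regularize a measure, let $d(x)=\min\{1,\dist(x,\R^N\setminus\Omega)\}$ and define, for $n\ge2$,
\[
\int\phi\,d(Q_n\mu)=\iint\phi\big(x+d(x)y/n\big)\,\psi_1(y)\,dy\,d\mu(x)\,.
\]
In $\R^N$ this is the usual mollification. The map $Q_n:\M\to L^1(\Omega)$ is a positive linear contraction, and $Q_n\mu\to\mu$ weakly$^*$. For $|y|\le1$, the map $x\mapsto x+d(x)y/n$ is a bi-Lipschitz bijection of $\Omega$ whose differential is within $1/n$ of the identity. A change of variables shows that $Q_ng\to g$ in $L^1(\Omega)$ for $g\in L^1(\Omega)$, and that $Q_n\K\subset(1+C/n)\K$.

\begin{Proposition}\label{P-res}
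The operator $\A$ is $m$-accretive in $\M$ and $\overline{D(\A)}=\X$. Its resolvent extends $R_h$ and will be denoted in the same way. For all $\mu,\tilde\mu\in\M$ we have $R_hQ_n\mu\to R_h\mu$ weakly$^*$ and
\begin{equation}\label{res}
(R_h\mu)^s=\Theta_h\mu\,,\qquad\|(R_h\mu-R_h\tilde\mu)^+\|\le\|(\mu-\tilde\mu)^+\|\,.
\end{equation}
\end{Proposition}

\begin{pf}
Let $w$ be a weak$^*$ limit point of the bounded sequence $w_n=R_hQ_n\mu$. Then $w\in\mu-h\K$. Given $\eta\in\K$, set $\nu=\mu-h\eta$. Lemma \ref{L-min}, applied with $(1+C/n)^{-1}Q_n\eta$, gives
\[
\G_k(w_n)\le\G_k(Q_n\nu)+o(1)\le\G_k(Q_n\nu^a)+\|\nu^s\|+o(1)=\G_k(\nu)+o(1)\,.
\]
So $w$ minimizes every $\G_k$ on $\mu-h\K$.

Let $w$ be any such minimizer. By Lemma \ref{L-DG}(a), $|\mu-w|\le h\varsigma$. Since $w^a$ vanishes on sets of finite $\varsigma$ measure, also $|\mu-w^s|\le h\varsigma$. On the other hand, Lemma \ref{L-DG}(b) applied to $\mu-\Theta_h\mu$ provides $\eta$ and $k$ with
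\[
\|w^s\|\le\G_k(w)\le\G_k(\mu-h\eta)\le\|\Theta_h\mu\|+\eps\,.
\]
Hence $w^s=\Theta_h\mu$. Moreover, $w$ minimizes
\begin{equation}\label{j}
\int_0^\infty e^{-k}\G_k(w)\,dk=\int j(w^a)\,dx+\|w^s\|\,,\qquad j(r)=|r|-1+e^{-|r|}\,,
\end{equation}
and $j$ is strictly convex, so $w^a$ is unique too. Thus $(I+h\A)^{-1}\mu$ is the weak$^*$ limit of the whole sequence $w_n$. It extends $R_h$, and the inequality in \eqref{res} follows from (R2) by lower semicontinuity. This proves that $\A$ is $m$-accretive and $D(\A)\subset\X$.

Finally, let $\mu\in\X$. Then $\Theta_h\mu\to\mu^s$ in norm as $h\to0$. From $\|R_h\mu-R_h\mu^a\|\le\|\mu^s\|$ we get
\[
\|(R_h\mu)^a-R_h\mu^a\|\le\|\mu^s\|-\|\Theta_h\mu\|\longrightarrow0\,.
\]
As $R_h\mu^a\to\mu^a$, we conclude that $R_h\mu\to\mu$.
\end{pf}

\section{Existence and evolution of the singular part}

\begin{Definition}\label{D-sol}
Let $u_0\in\M$ and $f\in L^1(0,T;\M)$. A function $u\in C((0,T];\X)$ is a \textbf{solution} to \eqref{P} if it is a mild solution of $u'+\A u\ni f$ on $[s,T]$ for every $s\in(0,T)$, and $u(t)\to u_0$ weakly$^*$ as $t\to0$.
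\end{Definition}

We keep the notation $S(t)$ for the semigroup generated on $\X$. Passing to the limit in \eqref{scheme}, we see that a solution satisfies $u'=\Div\z+f$ in distributions for some field with $\|\z\|_\infty\le1$, and
\begin{equation}\label{incr}
u(t)-u(s)-\int_s^tf\in(t-s)\K\qquad(0\le s<t\le T)\,,
\end{equation}
where $u(0)=u_0$. By \eqref{res}, two solutions satisfy
\begin{equation}\label{comp}
\|(u(t)-\tilde u(t))^+\|\le\|(u(s)-\tilde u(s))^+\|+\int_s^t\|(f-\tilde f)^+\|\qquad(0<s<t\le T)\,.
\end{equation}
For mild solutions on $[0,T]$ one may take $s=0$.

Since $f$ is essentially separably valued, there is a nonnegative measure $m=m^\sharp\in\M$ such that $u_0^\sharp=y_0m$ and $f(t)^\sharp=\varphi(t)m$, with $y_0\in L^1(m)$ and $\varphi\in L^1(dt\otimes m)$. Let $\vartheta=d\varsigma/dm$, and let $\sg(0)=[-1,1]$.

\begin{Theorem}\label{T-sing}
Every solution to \eqref{P} satisfies $u(t)^s=y(t)\,m$ for $0<t\le T$, where, for $m$-a.e. $x$, the function $y(\cdot,x)$ is the solution of
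\begin{equation}\label{ode}
\partial_ty+\vartheta(x)\sg(y)\ni\varphi(t,x)\,,\qquad y(0,x)=y_0(x)\,.
\end{equation}
In particular, $u(t)^s\to u_0^\sharp$ in norm as $t\to0$.
\end{Theorem}

\begin{pf}
Enlarging $m$ does not change the measure $y(t)m$. Since $u$ has separable range in $\X$, we may therefore assume that $u(t)^s=\tilde y(t)m$ for all $t>0$. Start the scheme \eqref{scheme} from $u(s)$ at a time $s>0$. By \eqref{Theta} and \eqref{res}, the densities of the singular parts follow, at $m$-a.e. point, the implicit Euler scheme for the scalar inclusion in \eqref{ode}. Hence $\tilde y(t,x)$ is the value at time $t$ of the solution of that inclusion which equals $\tilde y(s,x)$ at time $s$.

By \eqref{incr} and Lemma \ref{L-DG}(a), $|\tilde y(s)-y_0-\int_0^s\varphi|\le s\vartheta$, and $y(s)$ obeys the same bound. The scalar flow is a contraction, so $|\tilde y(t)-y(t)|\le2s\vartheta$ $m$-a.e. Letting $s\to0$ gives $\tilde y(t)=y(t)$. The last assertion follows by dominated convergence, since $|y(t)|\le|y_0|+\int_0^T|\varphi|$.
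\end{pf}

\begin{Corollary}\label{C-reg}
Let $u$ be a solution to \eqref{P}.
\begin{enumerate}
\item[(a)] One has $u(t)\in L^1(\Omega)$ for all $t\in(0,T]$ if and only if $u_0^\sharp=0$ and $|f(t)|\le\varsigma$ for a.e. $t$.
\item[(b)] If $f=0$, then $u(t)^s=\Theta_tu_0$. Thus $u(t)\in L^1(\Omega)$ if and only if $|u_0|\le t\varsigma$. The part of $u_0$ carried by $\h$-null sets does not move, and a rectifiable part $\alpha\,\h\llcorner S$ becomes $\sg(\alpha)(|\alpha|-2t)^+\h\llcorner S$, for any integrable density $\alpha$.
\end{enumerate}
\end{Corollary}

\begin{pf}
The solution of \eqref{ode} vanishes identically if and only if $y_0=0$ and $|\varphi|\le\vartheta$ a.e. If $\varphi=0$, it equals $\sg(y_0)(|y_0|-t\vartheta)^+$.
\end{pf}

The following estimate controls concentration near the initial time.

\begin{Lemma}\label{L-smooth}
Let $w\in\X$, $\nu\in\M$ and $a>0$ satisfy $w\in\nu+a\K$. Then
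\[
\G_k(S(t)w)\le\G_k(\nu)+\frac a{a+t}\|w\|\qquad\text{for all }t>0,\ k\ge0\,.
\]
\end{Lemma}

\begin{pf}
Put $w_i=R_h^iw$ and $a_i=a+ih$, so that $w_i\in\nu+a_i\K$. The convex combination $(a_iw_i+h\nu)/a_{i+1}$ belongs to $w_i-h\K$. By minimality of $w_{i+1}$,
\[
a_{i+1}\G_k(w_{i+1})\le a_i\G_k(w_i)+h\,\G_k(\nu)\,.
\]
We sum over $i$ and let $h\to0$.
\end{pf}

\begin{Theorem}\label{T-exist}
Problem \eqref{P} has a solution for every $u_0\in\M$ and $f\in L^1(0,T;\M)$.
\end{Theorem}

\begin{pf}
Let $\mu=u_0^\flat$. By \eqref{res}, $g_n=R_{1/n}\mu$ belongs to $L^1(\Omega)$. Set $v_n(t)=S(t)g_n$. For all $a,\eps>0$ we have $|\mu|\le a\varsigma$, so Lemma \ref{L-DG}(b) gives $\nu$ and $k$ with $\mu\in\nu+a\K$ and $\G_k(\nu)\le\eps$. If $n\ge1/a$, then $g_n\in\nu+2a\K$, and Lemma \ref{L-smooth} yields
\[
\G_k(v_n(t))\le\eps+2a\|\mu\|/t\,.
\]
Hence $\{v_n(t)\}$ is equi-integrable for each $t>0$. When $\Omega=\R^N$ it is also tight: comparing with the datum $\mu\llcorner B_R$ and using (R4), its mass outside $B_{R+1}$ is at most $|\mu|(\R^N\setminus B_R)$. By (R3) it is relatively compact in $L^1(\Omega)$. Along a subsequence, $v_n(t)$ converges for all rational $t>0$, and by contraction for all $t>0$.

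Let $u_n$ be the mild solution with source $f$ and initial datum $g_n+u_0^\sharp\in\X$. By Theorem \ref{T-sing}, $u_n(s)^s=y(s)m$ does not depend on $n$. Since $\|u_n(s)-v_n(s)\|\le\|u_0^\sharp\|+\int_0^s\|f\|$, we have
\[
\|u_n(s)^a-v_n(s)\|\le\|u_0^\sharp\|-\|y(s)m\|+\int_0^s\|f\|=:\omega(s)\,,
\]
and $\omega(s)\to0$ as $s\to0$. By \eqref{comp},
\[
\limsup_{n,l\to\infty}\ \sup_{s\le t\le T}\|u_n(t)-u_l(t)\|\le2\omega(s)\,.
\]
So $u_n$ converges locally uniformly in $(0,T]$ to a bounded function $u$, which is a mild solution on each $[s,T]$. It satisfies \eqref{incr} with $u(0)=u_0$, and this gives the initial condition.
\end{pf}

\section{Uniqueness and comparison}

\begin{Theorem}\label{T-uniq}
Let $f\in L^1(0,T;\M)$ and assume that $u_0^s$ is carried by a set of $\sigma$-finite $\h$ measure. Then \eqref{P} has a unique solution, and it belongs to $C([0,T];\M)$. For two such sets of data, \eqref{comp} holds with $s=0$.
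\end{Theorem}

\begin{pf}
In view of \eqref{comp}, it is enough to show that every solution tends to $u_0$ in norm. By \eqref{incr}, Lemma \ref{L-smooth} applies with $w=u(s)$, $\nu=u_0+\int_0^sf$ and $a=s$. Together with \eqref{comp}, it gives
\[
\G_k(u(t))\le\G_k(u_0)+\int_0^t\|f\|+\frac st\|u(s)\|\,.
\]
Weak$^*$ convergent sequences are bounded, so the last term disappears as $s\to0$.

Let $t_n\to0$, $g_n=u(t_n)^a$ and $g=u_0^a$. By Theorem \ref{T-sing}, $u(t_n)^s\to u_0^s$ in norm. Therefore $g_n\to g$ weakly$^*$, and $\G_k(g_n)\le\G_k(g)+o(1)$ uniformly in $k\ge0$. Large values of $k$ give equi-integrability and $k=0$ gives tightness, so $g_n\to g$ weakly in $L^1(\Omega)$. With $j$ as in \eqref{j}, it follows that
\[
\limsup_{n\to\infty}\int\big(j(g_n)-j(g)-j'(g)(g_n-g)\big)\,dx\le0\,.
\]
By strict convexity $g_n\to g$ locally in measure, and Vitali's theorem concludes the proof.
\end{pf}

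\begin{Remark}\rm
If $\Omega$ is bounded and the data are integrable, this solution is the entropy solution of \cite{LS}. Indeed, both are limits in $C([0,T];L^1(\Omega))$ of the strong solutions with bounded data.
\end{Remark}

\section{A homogenization result}

From now on $\Omega=\R^N$, unless otherwise stated. A \emph{cell} is a nonnegative bounded function $v$ with compact support. Its mass at time $t$ is the nonincreasing function $M_v(t)=\int S(t)v\,dx$. The map $v\mapsto\epsilon^{-1}v(\cdot/\epsilon)$ commutes with $S(t)$ and multiplies $M_v$ by $\epsilon^{N-1}$. An \emph{arrangement} with \emph{weights} $p_1,\dots,p_I$ is a map
\[
\Phi(v)(x)=\sum_{i=1}^I\sum_{j\in J_i}\frac1{\epsilon_j}\,v_i\Big(\frac{x-x_j}{\epsilon_j}\Big)\,,\qquad\sum_{j\in J_i}\epsilon_j^{N-1}=p_i\,,
\]
acting on families of cells $v=(v_1,\dots,v_I)$, where the index sets $J_i$ are finite. Its \emph{mesh} is $\max_j\epsilon_j$.

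We shall show that a fine arrangement acts as a source. The effect is analogous to the extra term produced by holes of critical size in \cite{CM}. We begin by localizing the flux which leaves a cell.

\begin{Lemma}\label{L-loc}
There is $C=C(N)$ with the following property. Let $v$ be a cell supported in $\overline B_R$, let $r\ge CR$ and $O=B_r\setminus B_{r/2}$. For a.e. $t$, the number $F=-M_v'(t)$ lies in $[0,CR^{N-1}]$, and every smooth $\phi$ satisfies
\[
-\int\phi\,\Big(\partial_tS(t)v+F\frac{\chi_O}{|O|}\Big)\,dx\le\int_{B_r}\min\Big\{1,C\Big(\frac R{|x|}\Big)^{N-1}\Big\}|\nabla\phi|\,dx\,.
\]
\end{Lemma}

\begin{pf}
The function $\partial_tS(t)v=\Div\z$ is supported in $\overline B_R$. The normal trace $\zeta$ of $\z$ on $\partial B_{2R}$ satisfies $|\zeta|\le1$ and $\int\zeta\,d\h=-F$. Outside $B_{2R}$, replace $\z$ with the divergence-free field $\zeta(2Rx/|x|)(2R/|x|)^{N-1}x/|x|$. If $\phi_O$ is the mean of $\phi$ on $O$, the left-hand side equals
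\[
\int_{B_{r/2}}\z\cdot\nabla\phi\,dx-\int_{\partial B_{r/2}}(\phi-\phi_O)\,\z\cdot\frac x{|x|}\,d\h\,.
\]
By the trace and Poincar\'e inequalities in $O$, the last term is at most $C(R/r)^{N-1}\int_O|\nabla\phi|$ in absolute value.
\end{pf}

\begin{Proposition}\label{P-hom}
Let $g_1,g_2\in C_c^\infty(B_R)$ be nonnegative. For cells $v=(v_1,v_2)$, let $W_v$ be the strong solution with zero initial datum and source $-\sum_iM_{v_i}'(t)g_i(x)$. Given $T,R',\eps>0$, there are an arrangement $\Phi$, with weights $\int g_i$ and arbitrarily small mesh, and a constant $C$ with the following property. For all cells $v_1,v_2$ supported in $\overline B_{R'}$, the cell $\Phi(v)$ is supported in $\overline B_R$, and $w(t)=S(t)\Phi(v)-\Phi(S(t)v)$ satisfies
\[
0\le w(t)\le Ct\quad(t\ge0)\,,\qquad\Big|\int w(t)\,dx-\int W_v(t)\,dx\Big|\le\eps\quad(0\le t\le T)\,.
\]
\end{Proposition}

\begin{pf}
Constants may depend on $g_i,R,R'$ and $T$, but not on the cells or on $n$. In each cube $Q$ of a grid of side $1/n$ choose two disjoint balls of radius $1/(4n)$. If $\int_Qg_i>0$, put a copy of $v_i$ at the center $x_j$ of the $i$-th ball, with $\epsilon_j^{N-1}=\int_Qg_i$. This defines $\Phi_n$, and $\epsilon_j\le e_n:=Cn^{-N/(N-1)}=o(1/n)$. We prove that $\Phi_n$ works for all large $n$.

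\smallskip
{\bf Step 1: estimates.} Let $u=S(t)\Phi_n(v)$ and $V=\Phi_n(S(t)v)$. Apply Lemma \ref{L-loc} to each copy, with $r=1/(4n)$ and annulus $O_j$, and set
\[
f_n=-\sum_iM_{v_i}'(t)\sum_{j\in J_i}\epsilon_j^{N-1}\frac{\chi_{O_j}}{|O_j|}\,,\qquad
\omega_n(x)=\min\Big\{1,\ C\max_j\Big(\frac{e_n}{|x-x_j|}\Big)^{N-1}\Big\}.
\]
Then $0\le f_n\le C$. The function $\zeta_n=-V'-f_n$ satisfies $\int\zeta_n\phi\le\int\omega_n|D\phi|$ for smooth $\phi$, and hence for all $\phi\in L^2$ with $\TV(\phi)<\infty$. The copies have disjoint supports, on which $f_n=0$, so $\int\zeta_nV=\TV(V)$. Thus $V$ is the strong solution with source $-f_n$, and (R2) gives $0\le w\le Ct$.

We have $w'=f_n+\zeta_n-\xi$ with $\xi=-u'\in\partial\TV(u)$, and (R1) gives
\[
\int(\zeta_n-\xi)(u-V)\,dx\le-\int(1-\omega_n)|Du|\,.
\]
Let $\phi$ be of class $H^1$ in time, smooth and compactly supported in space, with $\phi(0)=0$. Testing with $w-\phi$, we obtain
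\begin{multline}\label{evi}
\frac12\|w(t)-\phi(t)\|_2^2+\int_0^t\!\int(1-\omega_n)|Du|\\
\le\int_0^t\!\int(1+\omega_n)|\nabla\phi|+\int_0^t\!\int(f_n-\phi')(w-\phi)\,.
\end{multline}

{\bf Step 2: compactness.} Take any sequence of admissible pairs $v^n$, with associated functions $u_n,w_n$. It suffices to show that $\int w_n(t)-\int W_{v^n}(t)\to0$ uniformly in $[0,T]$ along a subsequence. We may assume $-M_{v_i^n}'\to F_i$ weakly$^*$ in $L^\infty(0,T)$. Then $f_n\to f=\sum_iF_ig_i$ weakly$^*$. By \eqref{stab}, $W_{v^n}$ converges in $C([0,T];L^2)$ to the solution $W$ with source $f$ and $W(0)=0$.

The functions $w_n$ are uniformly bounded, supported in $\overline B_R$ and equi-Lipschitz in time as distributions. So we may assume that $w_n(t)\to w(t)$ weakly in $L^2$, uniformly in $t$.

Fix $0<\delta<1$. Choose $K\ge R'$ so that $\omega_n\le\delta$ outside the union $H_n$ of the closed balls of centers $x_j$ and radius $Ke_n$. Each of these balls has perimeter at most $C_Kn^{-N}$. Hence $|H_n|\to0$, and the measures $\h\llcorner\partial H_n$ are bounded and have only absolutely continuous weak$^*$ limits. Outside $H_n$ we have $u_n=w_n$. By \eqref{evi} with $\phi=0$, the functions $\tilde w_n=w_n\chi_{\R^N\setminus H_n}$ satisfy $\int_0^T\TV(\tilde w_n)\le C_K$. So $\tilde w_n-\psi_\kappa*\tilde w_n$ is $O(\kappa)$ in $L^1((0,T)\times\R^N)$, uniformly in $n$. It follows that $w_n\to w$ strongly in that space.

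\smallskip
{\bf Step 3: the limit.} We claim that, for each $t$,
\begin{equation}\label{lsc}
\TV(w(t))\le\liminf_{n\to\infty}|Du_n(t)|(\R^N\setminus H_n)\,.
\end{equation}
Along a subsequence realizing a finite lower limit, $\tilde w_n(t)$ is bounded in $BV$ and tends to $w(t)$ in $L^1$. For a.e. $s>0$, the sets $E_n=\{\tilde w_n(t)>s\}$ then converge to $E=\{w(t)>s\}$, and
\[
|D\chi_{E_n}|\le|D\chi_{E_n}|\llcorner(\R^N\setminus H_n)+\h\llcorner\partial H_n\,.
\]
The limits of the last term are absolutely continuous, while a perimeter measure is singular. Therefore $P(E)\le\liminf_n|D\chi_{E_n}|(\R^N\setminus H_n)$. The coarea formula and Fatou's lemma give \eqref{lsc}.

Letting $n\to\infty$ and then $\delta\to0$ in \eqref{evi}, we arrive at
\[
\frac12\|w(t)-\phi(t)\|_2^2\le\int_0^t\Big(\TV(\phi)-\TV(w)+\int(f-\phi')(w-\phi)\,dx\Big)\,ds\,.
\]
Take $\phi=\psi_\kappa*W$ and let $\kappa\to0$. Since $f-W'\in\partial\TV(W)$, the right-hand side has a nonpositive limit. Hence $w=W$.
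\end{pf}

We want to perform the same construction on two families of cells at once. A \emph{profile} is a pair $M=(M^1,M^2)$ of convex Lipschitz functions $[0,\infty)\to[0,\infty)$ vanishing at infinity. We denote by $\mathcal C(M^\ell,\eps,R)$ the set of cells $v$ supported in $\overline B_R$ with $\|M_v-M^\ell\|_\infty\le\eps$.

\begin{Definition}\label{D-yield}
Given profiles $M_i,M$ and weights $p_i$, we write
\[
(p_1,M_1),\dots,(p_I,M_I)\yields M
\]
if for every $\eps>0$ there are $R,\eps'>0$ with the following property. For every $R'>0$ there are an arrangement $\Phi$, with weights $p_i$ and arbitrarily small mesh, and a constant $C$ such that, for $\ell=1,2$ and all $v_i\in\mathcal C(M_i^\ell,\eps',R')$,
\begin{equation}\label{yield}
\Phi(v)\in\mathcal C(M^\ell,\eps,R)\qquad\text{and}\qquad S(t)\Phi(v)\le\Phi(S(t)v)+Ct\quad(t\ge0)\,.
\end{equation}
\end{Definition}

It is essential that $\Phi$ does not depend on $\ell$, and that $R,\eps'$ do not depend on $R'$.

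\begin{Remark}\label{R-rules}\rm
The relation is preserved by uniform limits in $M$. It is also preserved if we merge equal inputs, adding their weights, or if we multiply $M$ and all weights by a positive number, which amounts to a dilation.

Relations can be composed: if $(\tilde p_j,\tilde M_j)_j\yields M_1$, then $(p_1,M_1)$ may be replaced with $(p_1\tilde p_j,\tilde M_j)_j$. Indeed, the outer relation associates $R,\eps'$ with $\eps$, and the inner one associates some $R_1$ and $\eps''\le\eps'$ with $\eps'$. Given $R'$, we compose the outer arrangement for $\max\{R',R_1\}$ with the inner one for $R'$.
\end{Remark}

\begin{Proposition}\label{P-crit}
Let $M_1,M_2,M$ be profiles and let $f_1,f_2\ge0$ be finite measures with compact support. Let $E_j$ be the closures of finitely many bounded Lipschitz domains. For $\ell=1,2$, let $U^\ell(t)=\sum_j\alpha_j^\ell(t)\chi_{E_j}$, where the $\alpha_j^\ell\ge0$ are Lipschitz and vanish at $0$. Assume that, for a.e. $t$,
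\[
\xi^\ell(t):=-\sum_i(M_i^\ell)'(t)f_i-\partial_tU^\ell(t)\in\K\,,\qquad
\xi^\ell(t)(E_j)=P(E_j)\ \text{ if }\alpha_j^\ell(t)>0\,,
\]
and that $M^\ell=\sum_i\|f_i\|M_i^\ell+\int U^\ell dx$. Then $(\|f_1\|,M_1),(\|f_2\|,M_2)\yields M$.
\end{Proposition}

\begin{pf}
All choices are made for both values of $\ell$, which we omit. Given $\eps$, choose $T$ with $M(T)\le\eps/2$, and $R$ such that $B_{R-1}$ contains the sets $E_j$ and the supports of the $f_i$. Let $g_i=\psi_\kappa*f_i$, and let $W$ be the strong solution with $W(0)=0$ and source $-\sum_iM_i'g_i=\psi_\kappa*(\xi+U')$. Put $\phi_j=(1-\dist(\cdot,E_j)/s)^+$ and $\phi=\sum_j\alpha_j\phi_j$. Since $\psi_\kappa*\xi\in\K$, (R1) gives
\[
\frac12\frac d{dt}\|W-\phi\|_2^2\le\sum_j\alpha_j\Big(\TV(\phi_j)-\int\phi_j\,(\psi_\kappa*\xi)\Big)+\|\psi_\kappa*U'-\phi'\|_2\|W-\phi\|_2\,.
\]
Let $\kappa\to0$ and then $s\to0$. We have $\TV(\phi_j)\to P(E_j)$ and $\int\phi_j\,d\xi\to\xi(E_j)$. So the sum and the factor $\|\psi_\kappa*U'-\phi'\|_2$ tend to zero in $L^1(0,T)$, and consequently $W\to U$ in $C([0,T];L^2(B_R))$ as $\kappa\to0$.

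Fix $\kappa<1$ with $|\int W-\int U|\le\eps/8$ on $[0,T]$. By \eqref{stab} there is $\eps'>0$ such that $\|M_{v_i}-M_i\|_\infty\le\eps'$ implies $|\int W_v-\int W|\le\eps/8$ on $[0,T]$. We also require $\eps'\sum_i\|f_i\|\le\eps/8$. Given $R'$, take $\Phi$ from Proposition \ref{P-hom} with accuracy $\eps/8$. Since $M_{\Phi(v)}=\sum_i\|f_i\|M_{v_i}+\int w$, we get $|M_{\Phi(v)}-M|\le\eps/2$ on $[0,T]$. For $t\ge T$ both functions lie in $[0,\eps]$ by monotonicity.
\end{pf}

In particular, we may take $U^\ell=0$ and $f_i=p_i\chi_{B_R}/|B_R|$ with $R$ large. By (R4) and \eqref{solid}, this gives
\begin{equation}\label{mix}
(p_1,M_1),(p_2,M_2)\yields p_1M_1+p_2M_2\,.
\end{equation}

\section{An explicit solution}

In this section $N\ge3$ and $\gamma=1/(2N-1)$. We construct a set $E$ made of a head $D$ and a hair $A$, together with sources on both. At full strength the sources raise $E$ as a single facet. When the source on the hair drops by a small fraction $q$, the hair falls quickly and the head falls slowly.

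\begin{Lemma}\label{L-hair}
There are $q_0,C_*>0$, depending only on $N$, with the following property. For $0<q\le q_0$ and $\Lambda>1$ there exist closures $D\subset E$ of bounded Lipschitz domains, finite measures $f_A,f_D\ge0$ carried by $A=E\setminus D$ and by $D$, and numbers $a>b>0$, $c=(\Lambda-1)b$, such that:
\begin{enumerate}
\item[(i)] the measures
\[
\xi_1=f_A+f_D-c\chi_E\,,\qquad\xi_2=(1-q)f_A+f_D+a\chi_A+b\chi_D
\]
belong to $\K$, and $\xi_1(E)=\xi_2(E)=P(E)$, $\xi_2(D)=P(D)$;
\item[(ii)] $b\le C_*q^\gamma a$, \ $\|f_D\|\le C_*q^\gamma\|f_A\|$ \ and \ $a|A|\le\frac23q\|f_A\|$.
\end{enumerate}
\end{Lemma}

\begin{pf}
Write $x=(x',y)\in\R^{N-1}\times\R$, $r=|x'|$ and $e_r=(x'/r,0)$. For $0<h\le1/4$ and $L\ge5h$, let $g(y)=h+\min\{y,0\}^2/2$ and
\[
E=\{-1\le y\le L,\ r\le g(y)\}\,,\qquad D=(E\cap\{y\le0\})\cup\{0\le y\le h-r\}\,.
\]
The interface between $D$ and $A$ is the cone $\Gamma=\{r\le h,\ y=h-r\}$. Its normal pointing into $A$ is ${\bf n}=(e_r+e_N)/\sqrt2$. We write $|\Gamma|$ for its area, which is comparable to $h^{N-1}$, and $\Sigma=\partial E\setminus D$. Constants depend only on $N$.

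\smallskip
{\bf Step 1: two inequalities.} Every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{two}
\int_{\partial E}|\phi|\,d\h\le\int_{\R^N\setminus E}|\nabla\phi|\,,\qquad
\int_\Gamma|\phi-\phi_D|\,d\h\le\frac1\theta\int_D|\nabla\phi|\,,
\end{equation}
where $\phi_D$ is the mean of $\phi$ on $D$ and $\theta\in(0,1/4]$ depends only on $N$.

For the first one, let $Q=\{r\le1,\ -1\le y\le L\}\supset E$. In $Q\setminus E$, the unit field $X=(e_r-g'e_N)/\sqrt{1+g'^2}$ satisfies
\[
\Div X=\frac{N-2}{r\sqrt{1+g'^2}}-\frac{g''}{(1+g'^2)^{3/2}}\ge0\,,
\]
because $N\ge3$, $r\le1$ and $g''\le1$. It is the outer normal of $E$ on $\partial E\setminus\partial Q$. The divergence theorem gives $\int_{\partial E}|\phi|\le\int_{Q\setminus E}|\nabla\phi|+\int_{\partial Q}|\phi|$. Since $Q$ is convex, integration along its outer normals gives $\int_{\partial Q}|\phi|\le\int_{\R^N\setminus Q}|\nabla\phi|$.

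For the second one, set $\tilde\phi(x',y)=\phi(g(y)x',y)$ on the fixed cylinder $\{r<1,\ -1<y<0\}$, and let $\bar\phi$ be its mean. This change of variables has bounded differential and Jacobian in $[h^{N-1},1]$. The trace and Poincar\'e inequalities for $\tilde\phi$ therefore give
\[
\int_{\{y=0,\,r<h\}}|\phi-\bar\phi|\,d\h+h^{N-1}\int_{D\cap\{y<0\}}|\phi-\bar\phi|\le C\int_D|\nabla\phi|\,.
\]
Integrating along vertical segments in the tip $D\cap\{y>0\}$, we may replace the two domains on the left with $\Gamma$ and $D$. Since $|D|\ge1/C$, we may then replace $\bar\phi$ with $\phi_D$.

\smallskip
{\bf Step 2: vector fields in the hair.} Define $h$ and $L$ by
\[
h^{N-1/2}=q\,,\qquad L=\frac{2\theta h}{(N-1)q}\,.
\]
Then $h^{1/2}=q^\gamma$ and $h/L=O(q)$. In $A$ put $\eta=(y+r-h)/L\in(0,1]$ and
\[
Y_2=\Big(1-\frac\eta2\Big){\bf n}\,,\qquad Z=\frac{qr}h\,e_r+\Big(\theta\Big(1-\frac yL\Big)+q\Big)e_N\,,\qquad Y_1=\frac{Y_2-Z}{1-q}\,.
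\]
These fields are bounded and of class $W^{1,1}$. If $\nu$ is the outer normal, then $Z\cdot\nu=q$ on $\Sigma$, and
\begin{equation}\label{divs}
\Div Z=\frac\theta L\,,\qquad\Div Y_2=\Big(1-\frac\eta2\Big)\frac{N-2}{\sqrt2\,r}-\frac1{\sqrt2\,L}\ge\frac1L\,.
\end{equation}
Clearly $|Y_2|\le1$. For $s\ge1/2$ and $0\le t\le1/4$, squaring shows that $|s{\bf n}-te_N|\le s-t/2$. As $y/L\le\eta+h/L$, we get
\[
|Y_2-Z|\le1-\frac\eta2-\frac\theta2\Big(1-\frac yL\Big)+2q\le1-\frac\theta2+O(q)\,.
\]
So $|Y_1|\le1$ if $q_0$ is small. On $\Gamma$ we have $Y_2\cdot{\bf n}=1$ and
\[
1-Y_1\cdot{\bf n}=\frac{Z\cdot{\bf n}-q}{1-q}=\frac\theta{\sqrt2}+O(q)\in\Big[\frac\theta2,\theta\Big]\,.
\]
Let $I=\int_\Gamma(1-Y_1\cdot{\bf n})\,d\h$, so that $\theta|\Gamma|/2\le I\le\theta|\Gamma|$.

\smallskip
{\bf Step 3: the sources.} Set
\[
b=\frac I{\Lambda|D|}\,,\qquad c=(\Lambda-1)b\,,\qquad a=\frac\theta L-(1-q)c\,,\qquad\beta=\frac{b|D|}{|\Gamma|}\in(0,\theta)\,,
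\]
and $\Xi_i=(\Div Y_i)\chi_A+(1-Y_i\cdot\nu)\h\llcorner\Sigma$. By Step 2, $\Xi_2=(1-q)\Xi_1+(\theta/L)\chi_A$. Define
\[
f_A=\Xi_1+c\chi_A\,,\qquad f_D=\h\llcorner\partial D-\beta\,\h\llcorner\Gamma\,.
\]
Then $f_D\ge0$, and $(1-q)f_A=\Xi_2-a\chi_A\ge0$ by \eqref{divs}. Moreover, $\xi_1=\Xi_1+f_D-c\chi_D$ and $\xi_2=\Xi_2+f_D+b\chi_D$.

The functions $\omega_i=1-Y_i\cdot{\bf n}-\beta$ satisfy $|\omega_i|\le\theta$ on $\Gamma$, $\int_\Gamma\omega_1=c|D|$ and $\int_\Gamma\omega_2=-b|D|$. The divergence theorem in $A$ thus gives
\[
\int\phi\,d\xi_i=\int_{\partial E}\phi\,d\h-\int_AY_i\cdot\nabla\phi\,dx+\int_\Gamma\omega_i\,(\phi-\phi_D)\,d\h\,.
\]
By \eqref{two} this is at most $\int|\nabla\phi|$, so $\xi_i\in\K$. Taking $\phi=1$ on $E$ we get $\xi_i(E)=P(E)$. Finally, $\xi_2(D)=\|f_D\|+b|D|=P(D)$. This proves (i).

As for (ii), we have $b+c=I/|D|\le Ch^{N-1}$ and $\theta/L\ge q/h=h^{N-3/2}$. Hence $a\ge\theta/(2L)$ and $b\le Ch^{1/2}a<a$ if $q_0$ is small. The equality $\xi_1(E)=\xi_2(E)$ reads
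\begin{equation}\label{balance}
q\|f_A\|=(a+c)|A|+(b+c)|D|\,,
\end{equation}
so $q\|f_A\|\ge a|A|+I$. Since $a|A|\le\theta|\Gamma|\le2I$, we obtain $a|A|\le\frac23q\|f_A\|$. Also $\|f_A\|\ge I/q\ge h^{-1/2}/C$, whereas $\|f_D\|\le C$.
\end{pf}

For a pair $\tau=(\tau^1,\tau^2)$ of positive numbers, let $\langle\tau\rangle$ be the profile with components $(\tau^\ell-t)^+$. We say that a profile $M$ \emph{has flux $F$ up to $\tau$} if $(M^\ell)'=-F$ on $(0,\tau^\ell)$ for $\ell=1,2$. The next result postpones part of the mass due at time $\tau$ to time $\Lambda\tau$, and leaves the rest of the profile untouched. It consumes a small amount of an auxiliary profile $\tilde M$.

\begin{Proposition}\label{P-over}
Let $F,F_0,\tilde F>0$, $\Lambda>1$, $q=F/(F+F_0)\le q_0$ and $\kappa=C_*q^\gamma$. Assume that $M_0$ has flux $F_0$ up to $(1+\kappa(\Lambda-1))\tau$ and that $\tilde M$ has flux $\tilde F$ up to $\Lambda\tau$. Then
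\[
(1,F\langle\tau\rangle+M_0),(p,\tilde M)\yields F'\langle\Lambda'\tau\rangle+M_0+F''\langle\Lambda\tau\rangle+p\tilde M
\]
for some positive numbers $p,F',F'',\Lambda'$ satisfying
\[
p\tilde F\le\kappa(F+F_0)\,,\quad F'\le\tfrac23F\,,\quad\Lambda'F'+\Lambda F''=F\,,\quad1<\Lambda'\le1+\kappa(\Lambda-1)\,.
\]
\end{Proposition}

\begin{pf}
With the notation of Lemma \ref{L-hair}, set $\Lambda'=1+c/a$, and note that $\Lambda=1+c/b$. We apply Proposition \ref{P-crit} with $M_1=F\langle\tau\rangle+M_0$, $M_2=\tilde M$, $f_1=f_A/(F+F_0)$ and $f_2=f_D/\tilde F$. Omitting $\ell$, define
\[
U(t)=\begin{cases}ct\,\chi_E&\text{if }t\le\tau\,,\\
a(\Lambda'\tau-t)^+\chi_A+b(\Lambda\tau-t)^+\chi_D&\text{if }t\ge\tau\,.\end{cases}
\]
This function is Lipschitz in time. Since $a>b$, it is a nonnegative combination of $\chi_E$ and $\chi_D$.

On $(0,\tau)$ we have $\xi(t)=\xi_1$, and on $(\tau,\Lambda'\tau)$ we have $\xi(t)=\xi_2$. For $t>\Lambda'\tau$, convexity of the profiles gives $0\le\xi(t)\le\xi_2$, so $\xi(t)\in\K$ by \eqref{solid}. On $(\Lambda'\tau,\Lambda\tau)$, $U$ is a multiple of $\chi_D$ and $\xi(t)(D)=\xi_2(D)$. Afterwards $U=0$. The conditions on $\xi$ are therefore satisfied. By \eqref{balance},
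\[
\int U\,dx=a|A|\langle\Lambda'\tau\rangle+b|D|\langle\Lambda\tau\rangle-q\|f_A\|\langle\tau\rangle\,,
\]
and $q\|f_A\|=\|f_1\|F$. Dividing the resulting relation by $\|f_1\|$, we obtain the claim with $F'=a|A|/\|f_1\|$, $F''=b|D|/\|f_1\|$ and $p=\|f_2\|/\|f_1\|$. The stated properties follow from \eqref{balance} and Lemma \ref{L-hair}(ii).
\end{pf}

\section{Non-uniqueness}

We first produce a chain of profiles in which each one is obtained from its two neighbors, the earlier neighbor having the larger weight.

\begin{Proposition}\label{P-chain}
Let $N\ge3$. There are $0<\rho<1$ and profiles $\Pi_k$, $k\in\Z$, such that:
\begin{enumerate}
\item[(a)] $\Pi_k^1(0)=\Pi_k^2(0)=2/(1-\rho)$ and $\Pi_k^1\ne\Pi_k^2$ for all $k$;
\item[(b)] $\Pi_k^\ell(t)\to0$ as $k\to-\infty$, for every $t>0$;
\item[(c)] $\big(\frac1{1+\rho},\Pi_{k}\big),\big(\frac\rho{1+\rho},\Pi_{k+2}\big)\yields\Pi_{k+1}$ for all $k$.
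\end{enumerate}
\end{Proposition}

\begin{pf}
For $\lambda>1$ let $\rho=1/\lambda$, $\kappa_m=C_*\big((2/3)^m(\lambda-1)\big)^\gamma$ and $K=\sum_{m\ge0}\kappa_m$. Since $K\to0$ as $\lambda\to1$, we can fix $\lambda$ with
\begin{equation}\label{lambda}
\lambda-1\le q_0\,,\qquad K(\lambda^2-1)\le\tfrac12\log\lambda\,,\qquad Ke^K<\rho^3\,.
\end{equation}
Fix $\delta>0$ with $1+\delta\le\sqrt\lambda\,(1-\delta)$ and define
\[
\tau_k^\ell=\lambda^k\big(1+(-1)^{k+\ell}\delta\big)\,,\qquad\pi_k=\lambda^{-k}\langle\tau_k\rangle\,,\qquad
\Pi_k=\pi_k+(1+\rho)\sum_{j\ge1}\rho^{j-1}\pi_{k+j}\,.
\]
Observe that $\tau_{k+1}^\ell\ge\sqrt\lambda\,\tau_k^\ell$ and $\tau_{k+2}=\lambda^2\tau_k$.

The terms in $\delta$ cancel in $\Pi_k^\ell(0)$, because $1+(1+\rho)\sum_{j\ge1}(-1)^j\rho^{j-1}=0$. The first corner of $\Pi_k^\ell$ is at $\tau_k^\ell$, which depends on $\ell$. This proves (a), and (b) follows by dominated convergence. Comparing coefficients, we find
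\begin{equation}\label{ident}
(\Pi_k-\pi_k)+\pi_{k+2}+\rho\,\Pi_{k+2}=(1+\rho)\Pi_{k+1}\,.
\end{equation}
So, to prove (c), we must turn the term $\pi_k$ of $\Pi_k$ into $\pi_{k+2}$, using $\Pi_{k+2}$ with total weight at most $\rho$.

Fix $k$ and put $F^*=\lambda^{-k}/(1-\rho)$. Then $\Pi_k$ has flux $F^*$ up to $\tau_k$, $\Pi_k-\pi_k$ has flux $\rho F^*$ up to $\tau_{k+1}$, and $\Pi_{k+2}$ has flux $\rho^2F^*$ up to $\tau_{k+2}$. We construct profiles
\[
M_{(m)}=F_m\langle s_m\tau_k\rangle+\Big[(\Pi_k-\pi_k)+(1-\lambda^ks_mF_m)\pi_{k+2}+P_m\Pi_{k+2}\Big]\,,
\]
with $P_m\ge0$, $s_mF_m\le\lambda^{-k}$ and
\[
0<F_m\le(2/3)^m\lambda^{-k}\,,\qquad1\le s_m\le\prod_{i<m}\big(1+\kappa_i(\lambda^2-1)\big)\,.
\]
We start from $M_{(0)}=\Pi_k$, that is, $F_0=\lambda^{-k}$, $s_0=1$ and $P_0=0$. By \eqref{lambda}, all these products are at most $\sqrt\lambda$.

Given $M_{(m)}$, the bracket has flux at least $\rho F^*$ up to $\tau_{k+1}$. We apply Proposition \ref{P-over} with the bracket as $M_0$ and with $F=F_m$, $\tau=s_m\tau_k$, $\Lambda=\lambda^2/s_m$, $\tilde M=\Pi_{k+2}$. This is allowed, since
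\[
q\le\frac{F_m}{\rho F^*}\le(2/3)^m(\lambda-1)\,,\qquad\kappa\le\kappa_m\,,\qquad s_m\big(1+\kappa_m(\Lambda-1)\big)\le\sqrt\lambda\,.
\]
As $\Lambda\tau=\tau_{k+2}$ and $\Lambda'F'+\Lambda F''=F_m$, we obtain $(1,M_{(m)}),(p_m,\Pi_{k+2})\yields M_{(m+1)}$, where $F_{m+1}=F'$, $s_{m+1}=\Lambda's_m$ and $P_{m+1}=P_m+p_m$.

Let $F_m^*$ be the initial flux of $M_{(m)}$. Then $p_m\rho^2F^*\le\kappa_mF_m^*$, and $F_{m+1}^*\le(1+\kappa_m)F_m^*$ because $F'+F''\le F_m$. Hence $F_m^*\le e^KF^*$ and $P_m\le Ke^K/\rho^2<\rho$. By Remark \ref{R-rules} and \eqref{mix},
\[
(1,\Pi_k),(\rho,\Pi_{k+2})\yields M_{(m)}+(\rho-P_m)\Pi_{k+2}\,.
\]
As $m\to\infty$, the right-hand side converges uniformly to the profile in \eqref{ident}. Dividing by $1+\rho$ gives (c).
\end{pf}

\begin{Theorem}\label{T-non}
Let $N\ge3$, let $\Omega$ be $\R^N$ or a bounded Lipschitz open set, and let $\mathfrak g:(0,\infty)\to(0,\infty)$ be nondecreasing with $\mathfrak g(r)=o(r^{N-1})$ as $r\to0$. There exist a finite measure $\mu\ge0$, supported in a compact subset of $\Omega$ of zero $\mathcal H^{\mathfrak g}$ measure, and two nonnegative functions $u^1,u^2\in C((0,\infty);L^1(\Omega))$, supported in a fixed compact subset of $\Omega$, such that
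\[
u^\ell(t)=S(t-s)u^\ell(s)\quad(0<s<t)\,,\qquad u^\ell(t)\to\mu\ \text{ weakly}^*\text{ as }t\to0\,,
\]
and $u^1(t)\ne u^2(t)$ for all sufficiently small $t>0$.
\end{Theorem}

\begin{pf}
We work in $\R^N$ until the last step.

\smallskip
{\bf Step 1: choice of the arrangements.} Each $\Pi_k$ is a uniform limit of finite positive combinations of profiles $\langle\tau\rangle$. By (R4), $(\tau^\ell-t)^+$ is the mass function of a multiple of the indicator of a ball of unit perimeter. Using \eqref{mix}, we see that $\mathcal C(\Pi_k^\ell,\eps,R)$ is nonempty for each $\eps>0$ and all large $R$.

Let $\eps_0=\frac13\|\Pi_0^1-\Pi_0^2\|_\infty>0$. Given $\eps_n$, apply Definition \ref{D-yield} to the finitely many relations
\[
\Big(\frac1{1+\rho},\Pi_{k-1}\Big),\Big(\frac\rho{1+\rho},\Pi_{k+1}\Big)\yields\Pi_k\,,\qquad|k|\le n\,.
\]
We obtain a common radius $R_n$ and a common tolerance $\eps_{n+1}\le\eps_n/2$. We enlarge $R_n$ so that the sets $\mathcal C_{n,k}^\ell=\mathcal C(\Pi_k^\ell,\eps_n,R_n)$, $|k|\le n$, are nonempty.

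Once all these numbers are fixed, choose $\epsilon_n^*\in(0,1]$, $n\ge1$, such that
\begin{equation}\label{mesh}
R_n\epsilon_n^*\le1/n\,,\qquad\mathfrak g(2R_n\epsilon)\le\epsilon^{N-1}/n\quad\text{for }0<\epsilon\le\epsilon_n^*\,.
\end{equation}
Let $\Phi_{n,k}$ be an arrangement given by Definition \ref{D-yield} for $R'=R_{n+1}$, with mesh at most $\epsilon_{n+1}^*$. For both values of $\ell$, it maps $\mathcal C_{n+1,k-1}^\ell\times\mathcal C_{n+1,k+1}^\ell$ into $\mathcal C_{n,k}^\ell$.

Composing the arrangements of generations $0,\dots,n-1$, we get an arrangement $\Psi_n$ of mesh at most $\epsilon_n^*$, which acts on families $(v_k)_{|k|\le n}$. Its weights $p_{n,k}$ form the law at time $n$ of the random walk which starts at $0$ and has steps $-1$ and $+1$ with probabilities $1/(1+\rho)$ and $\rho/(1+\rho)$. This walk tends to $-\infty$. By Proposition \ref{P-chain}(a),(b),
\begin{equation}\label{walk}
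\sum_kp_{n,k}\,\Pi_k^\ell(t)\longrightarrow0\quad\text{as }n\to\infty\,,\ \text{for every }t>0\,.
\end{equation}

For each $m\ge1$ choose cells $v_{m,k}^{m,\ell}\in\mathcal C_{m,k}^\ell$, and define downwards
\[
v_{n,k}^{m,\ell}=\Phi_{n,k}\big(v_{n+1,k-1}^{m,\ell},v_{n+1,k+1}^{m,\ell}\big)\in\mathcal C_{n,k}^\ell\qquad(0\le n<m)\,.
\]
Put $u_m^\ell(t)=S(t)v_{0,0}^{m,\ell}$. These solutions are nonnegative and supported in $\overline B_{R_0}$, and
\begin{equation}\label{mass}
\Big|\int u_m^\ell(t)\,dx-\Pi_0^\ell(t)\Big|\le\eps_0\qquad(t\ge0)\,.
\end{equation}

{\bf Step 2: the initial data have a common limit.} The functions $u_m^1(0)$ and $u_m^2(0)$ are produced by the same arrangement $\Psi_m$. Corresponding copies lie in the same ball, of radius at most $1/m$. By Proposition \ref{P-chain}(a), their masses differ by at most $2\eps_m\epsilon_j^{N-1}$. Since $\sum_j\epsilon_j^{N-1}=1$, every $\phi\in C_c^1(\R^N)$ satisfies
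\[
\Big|\int\phi\,\big(u_m^1(0)-u_m^2(0)\big)\,dx\Big|\le2\eps_m\|\phi\|_\infty+\frac Cm\|\nabla\phi\|_\infty\,.
\]
Along a subsequence, both sequences thus converge weakly$^*$ to the same measure $\mu\ge0$. For each $n$, the support of $\mu$ is covered by the closed balls of radii $R_n\epsilon_j$ associated with $\Psi_n$. By \eqref{mesh}, it is $\mathcal H^{\mathfrak g}$-null.

\smallskip
{\bf Step 3: the solutions have different limits.} Iterating \eqref{yield}, we find constants $C_n$, independent of $m$, such that
\[
0\le u_m^\ell(t)\le\Psi_n\big((S(t)v_{n,k}^{m,\ell})_k\big)+C_nt\qquad(m\ge n)\,.
\]
Therefore
\[
\int\big(u_m^\ell(t)-C_nt\big)^+dx\le\sum_kp_{n,k}\,\Pi_k^\ell(t)+\eps_n\qquad(m\ge n)\,.
\]
By \eqref{walk}, the sequence $\{u_m^\ell(t)\}_m$ is equi-integrable for each $t>0$. By (R3) it is relatively compact in $L^1$. Along a further subsequence, $u_m^\ell(t)\to u^\ell(t)$ in $L^1$ for all rational $t>0$, and by contraction for all $t>0$.

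The limits satisfy $u^\ell(t)=S(t-s)u^\ell(s)$. They have bounded mass and $u^\ell(t)-\mu\in t\K$, so $u^\ell(t)\to\mu$ weakly$^*$ as $t\to0$. By \eqref{mass} and the choice of $\eps_0$, the masses of $u^1(t_0)$ and $u^2(t_0)$ differ for some $t_0>0$. By the semigroup property, $u^1(t)\ne u^2(t)$ for all $0<t\le t_0$.

\smallskip
{\bf Step 4: bounded domains.} After a translation and a scaling $u\mapsto\epsilon^{-1}u(t,x/\epsilon)$ with $\epsilon\le1$, all the functions above are supported in a closed ball contained in $\Omega$. By (R1), the $u_m^\ell$ are then strong solutions of the Dirichlet problem, and the conclusions pass to the limit.
\end{pf}

\begin{Remark}\rm
In a bounded domain, $u^1$ and $u^2$ are entropy solutions in the sense of \cite{LS} from every positive time on. Both solve \eqref{P} with $u_0=\mu$ and $f=0$ in the sense of Definition \ref{D-sol}. By Corollary \ref{C-reg}, $\mu$ vanishes on every set of finite $\h$ measure. If $\mathfrak g(r)=r^{N-1}/|\log r|$ for small $r$, its support has Hausdorff dimension exactly $N-1$.
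\end{Remark}

\end{document}
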